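\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[Non-ergodicity of the Nos\'e-Hoover oscillator]
{A short proof of non-ergodicity for the Nos\'e-Hoover harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nos\'e-Hoover thermostat, invariant tori, twist condition, ergodicity}
\subjclass[2020]{37J40, 70H08, 82B80}

\begin{abstract}
The Nos\'e-Hoover equations are meant to reproduce canonical averages along a
single trajectory, and this requires an ergodic flow. Legoll, Luskin and
Moeckel proved that ergodicity fails for the one-dimensional harmonic
oscillator when the thermostat mass is large, because there are infinitely
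many invariant tori. We give a short proof of their theorem. Like theirs, it
appeals to Moser's invariant curve theorem. It needs no averaging
transformation, no fixed point of the return map, and no criterion for
monotonicity or isochronicity of a period function. The twist comes from the
positivity of the kinetic energy: the thermostat variable can only decrease at
a bounded rate, so its large oscillations are slow.
\end{abstract}

\maketitle

\section{Introduction}

For a mechanical system with Hamiltonian $H$, kept at inverse temperature
$\beta$, the equilibrium value of an observable $A$ is
\begin{equation}\label{gibbs}
\langle A\rangle=\frac1Z\int A(q,p)\,e^{-\beta H(q,p)}\,dq\,dp,
\end{equation}
where $Z$ normalizes the measure. In molecular dynamics one estimates
\eqref{gibbs} by averaging $A$ along a long trajectory. The thermostat of
Nos\'e \cite{Nose} and Hoover \cite{Hoover} supplies such trajectories by
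adding a variable friction to Newton's equations. The estimate is justified
when the resulting flow is ergodic, but Hoover's computations already
suggested that this fails for a harmonic oscillator.

Legoll, Luskin and Moeckel \cite{LLM07} proved that it fails when the
thermostat mass is large. They pass to action-angle variables, make an
averaging change of coordinates, continue a fixed point of the Poincar\'e map,
and apply Moser's invariant curve theorem around that point. Their twist
condition comes from Chicone's criterion \cite{Chicone} for the monotonicity
of the period of the averaged system. In \cite{LLM09} they treated other
potentials and observed that a non-constant period is enough. Butler gave a
Hamiltonian proof of the existence of tori, based on averaging and a
fourth-order Birkhoff normal form \cite{Butler16}. He later covered a large
class of analytic Hamiltonians and thermostats \cite{Butler18}, using a
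measure-preserving averaging transformation and an analysis of the averaged
Hamiltonian that rules out isochronicity.

The purpose of this article is to prove the full theorem of \cite{LLM07} with
much less work. We keep the Poincar\'e map, its invariant area, the integral
$G$ with its angle variable, and the use of Moser's theorem, all of which come
from \cite{LLM07}. The remaining steps are replaced by two observations.
First, Moser's theorem only asks for the derivative of the Poincar\'e map with
respect to the coupling constant at zero. This derivative is a vector field,
and in the original variables it is found by integrating $\sin^2t$. Second,
one component of this vector field is bounded below, which forces its period
to be unbounded. An unbounded analytic function is not constant on any
interval, so every annulus contains a smaller one with twist.

Several of the ingredients have a history. Comparing a map near the identity
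with a flow in order to find invariant curves is a familiar device; see, for
example, \cite{AE}. Analyticity is used in \cite{Butler18} to pass from local
to global isochronicity. The vector field in question is the Toda oscillator,
whose role in Nos\'e-Hoover dynamics is described in \cite{HVR}, and the
growth of its period is not a new fact. Our contribution is to notice that the
one-line bound \eqref{slow} below supplies all the twist that the theorem
needs, and to arrange the proof so that little else is left.

Section~\ref{sec:NH} sets up the equations and their invariant measure.
Section~\ref{sec:tori} contains the theorem and its proof.

\section{The Nos\'e-Hoover Equations}\label{sec:NH}

Take $H=\frac12(q^2+p^2)$ and $\beta=1$. With thermostat momentum $\xi$ and
thermostat mass $Q$, the equations are $\dot q=p$, $\dot p=-q-\xi p/Q$,
$\dot\xi=p^2-1$. Putting $\e=Q^{-1/2}$ and $\alpha=\e\xi$, we obtain
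\begin{equation}\label{NH}
\dot q=p,\qquad \dot p=-q-\e\alpha p,\qquad \dot\alpha=\e(p^2-1).
\end{equation}
This system makes sense for every real $\e$, including $\e=0$.

Let $F$ be the vector field in \eqref{NH}, and let
$E=\frac12(q^2+p^2+\alpha^2)$. Both $\dot E$ and $\operatorname{div}F$ are
equal to $-\e\alpha$. Thus $|\dot E|\le|\e|\sqrt{2E}$, so solutions exist for
all time, and
\begin{equation}\label{div}
\operatorname{div}(e^{-E}F)=e^{-E}(\operatorname{div}F-\dot E)=0.
\end{equation}
The flow therefore preserves the Gaussian probability measure
\[
d\mu=(2\pi)^{-3/2}e^{-E}\,dq\,dp\,d\alpha,
\]
whose $(q,p)$-marginal is the measure in \eqref{gibbs}. The flow is
\emph{ergodic} if every measurable invariant set has $\mu$-measure $0$ or $1$.
To disprove this, it suffices to find a compact invariant set with non-empty
interior.

\section{Invariant Tori for the Thermostatted Oscillator}\label{sec:tori}

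Let $\tau=\frac12(q^2+p^2)$, and use $z=(\tau,\alpha)$ as coordinates on the
half-plane
\[
\Sigma=\{p=0,\ q>0\}.
\]
The flow is transverse to $\Sigma$, since $\dot p=-q$ there. For $\e=0$, the
solution starting at $z\in\Sigma$ has constant $\alpha$ and
\[
q=\sqrt{2\tau}\cos t,\qquad p=-\sqrt{2\tau}\sin t,
\]
so it first returns to $\Sigma$ at time $2\pi$. By the implicit function
theorem, for any compact $K\subset\Sigma$, the first return time $t_\e(z)$ and
the Poincar\'e map $P_\e(z)$ are defined and real-analytic in $(z,\e)$ near
$K\times\{0\}$. As a first return map, $P_\e$ is injective. It is the map
studied in \cite{LLM07}, because the averaging transformation used there is
the identity on $\Sigma$.

Since $\dot\tau=-\e\alpha p^2$, we have
\[
P_\e(z)=z+\e\int_0^{t_\e(z)}\bigl(-\alpha p^2,\;p^2-1\bigr)\,dt .
\]
At $\e=0$ the mean of $p^2$ over $[0,2\pi]$ is $\tau$. Hence
\begin{equation}\label{first}
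P_0=\mathrm{id},\qquad
\frac{\partial P_\e}{\partial\e}\Big|_{\e=0}=2\pi X,
\qquad\text{where}\quad X(\tau,\alpha)=(-\tau\alpha,\ \tau-1).
\end{equation}

The map $P_\e$ preserves the flux of $e^{-E}F$ across $\Sigma$, which is the
area element
\[
d\omega=e^{-E}q\,dq\,d\alpha=e^{-\tau-\alpha^2/2}\,d\tau\,d\alpha .
\]
Indeed, apply the divergence theorem and \eqref{div} to the tube of
trajectories leading from a small rectangle in $\Sigma$ to its image. Nothing
crosses the side of the tube, so the fluxes through its two ends are equal.

The one substantial result that we quote is Moser's invariant curve theorem,
in its analytic form with small twist \cite[\S\S32--34]{SM}. For $a<b$ and
$r>0$, write
\[
D_r=\{(x,y)\in\C^2:\ |\operatorname{Im}x|<r,\
\operatorname{dist}(y,[a,b])<r\}.
\]
By a \emph{graph} we mean a real curve $y=\psi(x)$ with $\psi$ continuous and
$2\pi$-periodic.

\begin{theorem}[Moser]\label{moser}
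Given $0<a<b$ and $r>0$, there is $\delta>0$ with the following property. Let
$0<\gamma<\delta$, and consider a map
\[
x_1=x+\gamma y+u(x,y),\qquad y_1=y+v(x,y),
\]
where $u$ and $v$ are holomorphic on $D_r$, real for real arguments, and
$2\pi$-periodic in $x$. Suppose that $|u|+|v|<\delta\gamma$ on $D_r$ and that
every graph in $D_r$ meets its image. Then infinitely many graphs in
$\{a<y<b\}$ are mapped onto themselves.
\end{theorem}

In \cite{SM} the length of $[a,b]$ is normalized, which amounts to rescaling
$y$. One obtains an invariant graph near $y=y_0$, with rotation number
$\gamma y_0/2\pi$, for each $y_0$ in a Diophantine set of positive measure.
This is why there are infinitely many.

We next straighten the vector field $X$. The function
\[
G(\tau,\alpha)=\tau-\ln\tau+\tfrac12\alpha^2-1
\]
satisfies $X\cdot\nabla G=0$. It is strictly convex and proper on $\Sigma$,
and it takes its minimum value $0$ at $z_*=(1,0)$, the only zero of $X$. So
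for $g>0$ the level set $\{G=g\}$ is a periodic orbit of $X$ surrounding
$z_*$. Call its period $T(g)$. The orbit crosses the ray
$\{\tau=1,\ \alpha>0\}$ exactly once, transversally, at $(1,\sqrt{2g})$, so
$T$ is real-analytic on $(0,\infty)$ by the implicit function theorem. Let
$x\in\R/2\pi\Z$ be $2\pi/T(G)$ times the time elapsed along the orbit since
that crossing. Then $(x,G)$ are real-analytic coordinates on
$\Sigma\setminus\{z_*\}$, in which
\begin{equation}\label{straight}
X=\frac{2\pi}{T(G)}\,\frac{\partial}{\partial x}.
\end{equation}

We can now state the theorem of Legoll, Luskin and Moeckel
\cite[Theorem~3.2]{LLM07}, with the closeness to the level curves made
explicit.

\begin{theorem}\label{main}
Let $\A=\{c\le G\le d\}$ with $0<c<d$, and let $\eta>0$. There is $\e_0>0$
such that, for every $\e\in(0,\e_0)$ and every $g\in[c,d]$, the map $P_\e$ has
infinitely many invariant simple closed curves in $\A$ which surround $z_*$
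and on which $|G-g|<\eta$. For these $\e$, the flow of \eqref{NH} is not
ergodic.
\end{theorem}

\begin{proof}
Cut $[c,d]$ into finitely many intervals of length less than $\eta$ and treat
each one separately. It is then enough to find, for all small $\e>0$,
infinitely many invariant curves in $\A$ surrounding $z_*$. We take $\e$ so
small that $P_\e$ is defined on the closed disk $K=\{G\le d\}$ and that
$G(P_\e(z_*))<c$.

First we check that every simple closed curve $C\subset\A$ surrounding $z_*$
meets its image. The open region $U$ inside $C$ satisfies
$\{G<c\}\subset U\subset K$. Since $P_\e$ is continuous and injective on $K$,
the region inside $P_\e(C)$ is $P_\e(U)$. Both regions contain $P_\e(z_*)$. If
their boundaries were disjoint, one region would contain the closure of the
other. This is impossible, because they have the same $\omega$-area.

Next, choose an open interval $J\subset(c,d)$ on which $T'$ does not vanish;
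we show at the end of the proof that there is one. On $\{G\in J\}$ we may
replace $G$ by the coordinate $y=2\pi/T(G)$, and \eqref{straight} becomes
$X=y\,\partial/\partial x$. Fix an interval $[a,b]$ in the range of $y$. By
the chain rule, \eqref{first} holds in any coordinates independent of $\e$.
Taylor's formula in $\e$ therefore gives
\[
P_\e:\qquad x_1=x+2\pi\e\,y+\e^2\tilde u(x,y,\e),\qquad
y_1=y+\e^2\tilde v(x,y,\e),
\]
with $\tilde u,\tilde v$ real-analytic near the compact set
$(\R/2\pi\Z)\times[a,b]\times\{0\}$. For some $r>0$ and $M>0$, these functions
extend holomorphically to $D_r\times\{|\e|<r\}$ with
$|\tilde u|+|\tilde v|\le M$. Decreasing $r$, we may assume that the real
points of $D_r$ lie in $\{G\in J\}$. Each graph in $D_r$ is then a simple
closed curve in $\A$ surrounding $z_*$, so it meets its image.
Theorem~\ref{moser} applies, with $\gamma=2\pi\e$, as soon as $2\pi\e<\delta$
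and $M\e<2\pi\delta$. It yields the required curves.

Let $C$ be one of them, and let $B$ be the closed disk that it bounds. Then
$P_\e(B)=B$. Consequently the union $W$ of the trajectory arcs from $z$ to
$P_\e(z)$, for $z\in B$, is a compact invariant set of the flow. It has
interior points because the flow is transverse to $\Sigma$. Hence
$0<\mu(W)<1$, and the flow is not ergodic.

We still owe the existence of $J$. The orbit $\{G=g\}$ of $X$ passes through
both $(1,\sqrt{2g})$ and $(1,-\sqrt{2g})$, and along it $\alpha'=\tau-1>-1$.
The descent from the first point to the second thus takes more than
$2\sqrt{2g}$ units of time, so
\begin{equation}\label{slow}
T(g)>2\sqrt{2g}.
\end{equation}
The analytic function $T$ is therefore unbounded on $(0,\infty)$, and it
cannot be constant on $(c,d)$. So $T'\ne0$ on some subinterval $J$.
\end{proof}

The trajectories through each invariant curve form an invariant torus, which
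bounds the corresponding set $W$. This set is compact and misses the invariant
line $q=p=0$. All solutions in $W$ therefore satisfy $c_1\le q^2+p^2\le c_2$
for all time, with positive constants $c_1,c_2$. In particular, on a set of
initial conditions of positive measure, time averages disagree with
\eqref{gibbs} even for observables that depend only on the energy.

Finally, the argument in \cite{LLM07} also shows that $T'>0$ everywhere. We do
not recover this auxiliary fact, and Theorem~\ref{main} does not depend on it.

\end{document}
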